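\documentclass[a4paper,11pt]{article}
\usepackage[margin=2.5cm]{geometry}
\usepackage{amsmath,amssymb,amsthm,stmaryrd}
\usepackage[hidelinks]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{construction}[theorem]{Construction}
\newtheorem{remark}[theorem]{Remark}
\newtheorem*{requirement}{Requirement}

\newcommand{\XTT}{\mathsf{XTT}}
\newcommand{\XTTI}{\mathsf{XTT}_{\Pi\Sigma}}
\newcommand{\C}{\mathcal C}
\newcommand{\G}{\mathcal G}
\newcommand{\W}{\mathcal W}
\newcommand{\U}{\mathcal U}
\newcommand{\V}{\mathcal V}
\newcommand{\Ty}{\mathrm{Ty}}
\newcommand{\El}{\mathrm{El}}
\newcommand{\Code}{\mathrm{Code}}
\newcommand{\Ne}{\mathrm{Ne}}
\newcommand{\Nf}{\mathrm{Nf}}
\newcommand{\nf}{\mathrm{nf}}
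\newcommand{\ev}{\mathrm{ev}}
\newcommand{\rb}{\mathrm{rb}}
\newcommand{\co}{\mathrm{co}}
\newcommand{\Eq}{\mathsf{Eq}}
\newcommand{\bool}{\mathsf{bool}}
\newcommand{\true}{\mathsf{true}}
\newcommand{\false}{\mathsf{false}}
\newcommand{\coe}{\mathsf{coe}}
\newcommand{\hcom}{\mathsf{hcom}}
\newcommand{\fst}{\mathsf{fst}}
\newcommand{\snd}{\mathsf{snd}}
\newcommand{\ifb}{\mathsf{if}}
\newcommand{\tcase}{\mathsf{case}}
\newcommand{\T}[1]{\mathtt{#1}}
\newcommand{\K}[1]{\mathbf{#1}}
\newcommand{\lift}{{\Uparrow}}
\newcommand{\reflect}{{\uparrow}}
\newcommand{\reify}{{\downarrow}}
\newcommand{\quo}[1]{\ulcorner #1\urcorner}
\newcommand{\sem}[1]{\llbracket #1\rrbracket}
\newcommand{\den}{\triangleright}
\newcommand{\e}{\varepsilon}

\title{Normalization and Decidability for\\ Reflection-Free Extensional Equality}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

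\begin{abstract}
We prove normalization for $\XTT$, the cubical type theory with judgmentally
unique identity proofs of Sterling, Angiuli and Gratzer, and deduce that its
judgmental equality and its typing relation are decidable, as they conjectured.
The algorithm is a form of normalization by evaluation that visits only the
vertices of a cube. We also determine what decidability requires of the
universes. If type-case is removed, equality becomes undecidable. It becomes
decidable again under two weak \emph{inversion} principles, for inhabited
function types and inhabited pair types, and neither principle suffices alone.
The resulting theory does not force type constructors to be injective or
disjoint, and it has a model whose universes are plain Grothendieck universes.
\end{abstract}

\section{Introduction}

Every account of equality in dependent type theory divides the work of
equational reasoning between the user and the machine. Equality reflection gives
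the user function extensionality and the unicity of identity proofs, but leaves
the machine with an undecidable problem. Intensional type theory is decidable,
but withholds both principles. A theory that aims to combine the advantages of
the two must therefore be tested twice: its closed programs should compute, and
its open equations should be decidable.

Sterling, Angiuli and Gratzer~\cite{sag19} proposed such a theory, $\XTT$, and
showed that it passes the first test. They conjectured that it passes the
second. This paper proves the conjecture and identifies the property of
universes on which it depends.

\subsection{Metatheory by gluing: from canonicity to normalization}

\emph{Canonicity} says that each closed boolean equals $\true$ or $\false$.
\emph{Normalization} describes all types and terms, open or closed, up to
judgmental equality. Both can be proved without a reduction relation, by
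attaching proof-relevant computability data to the initial model. For
normalization this data lives in presheaves over contexts, and comes with the
reflection and reification maps of normalization by evaluation~\cite{bs91}. We
use this method in the form given by Altenkirch and Kaposi~\cite{ak16} and
Coquand~\cite{coq19}, and we follow Coquand~\cite{coq23} in giving all proofs of
a strict proposition one normal form.

\subsection{Observational Type Theory}

Observational Type Theory~\cite{ams07} computes equality and coercion by
recursion on types. Pujet and Tabareau proved normalization and decidability for
a theory of this kind~\cite{pt22}, and later for one in which coercion between
convertible types is the identity~\cite{pt24}. For the latter they handle the
identity law by comparing types once a coercion is otherwise stuck, an idea
related to work of Allais, McBride and Boutillier~\cite{amb13}. We use the same
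idea. Sirman, Lennon-Bertrand and Krishnaswami~\cite{slk} have implemented an
observational theory using normalization by evaluation. These theories have no
interval, and the injectivity of type constructors is built into their equality
of types.

\subsection{Cubical type theory and $\XTT$}

In $\XTT$, a proof of equality is a map out of an abstract interval. Two rules
distinguish it from univalent cubical theories. \emph{Boundary separation}
identifies terms that agree at both ends of a dimension, and \emph{regularity}
makes coercion along a constant line the identity. Sterling and
Angiuli~\cite{sa21} proved normalization for univalent Cartesian cubical type
theory (see also Huang~\cite{huang}), which has neither rule. For $\XTT$ itself,
the strongest result known to us is canonicity~\cite{sag19,sag22}.

The universes of $\XTT$ come with a \emph{type-case} operator. Its designers
argue informally that, without it, an equality checker would have to search for
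proofs~\cite[\S2.2]{sag19}, and that an algorithm needs type constructors to be
injective up to the equality type~\cite[\S1.1]{sag22}. They also point out that
injectivity and disjointness conflict with the usual mathematical reading of
universes, and they single out this conflict as a problem for future work.

\subsection{Our contribution: deciding $\XTT$}

Let $\XTT_\varnothing$ be $\XTT$ without type-case. For
$S\subseteq\{\Pi,\Sigma\}$, let $\XTT_S$ add the following principle for each
connective in $S$: an equation between two \emph{inhabited} types formed by that
connective yields equations between their components
(Definition~\ref{def:inv}). We prove three results.
\begin{enumerate}
\item $\XTT$ and $\XTTI$ have unique normal forms (Theorem~\ref{thm:norm}), and
their judgmental equality and typing are decidable (Theorem~\ref{thm:dec}).
Canonicity follows, even in the presence of equational axioms that hold in a
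set-theoretic model (Corollary~\ref{cor:can}).
\item If $S\neq\{\Pi,\Sigma\}$, then judgmental equality and typing in $\XTT_S$
are undecidable (Theorem~\ref{thm:undec}).
\item $\XTTI$ has a model in which the universes are Grothendieck universes, and
in which $\Pi$ and $\Sigma$ are neither injective nor disjoint
(Proposition~\ref{prop:groth}).
\end{enumerate}

The canonicity proof of~\cite{sag19} attaches a cubical set of realizers to each
type. We attach realizers \emph{only to the vertices} of a cube, and require
nothing to connect them: the syntax already records that the connecting lines
exist. Boundary separation then holds automatically in the glued model,
composition is trivial, and only coercion between two endpoints takes work.

Like the main theorem of~\cite{sag19}, our theorems concern the initial algebra.
We decide typing for annotated terms, with judgmental equality read as equality
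in that algebra. We do not prove the separate conjecture of~\cite{sag19} that
raw derivations present the initial algebra, and we do not treat the variant
calculus of~\cite{sag22}. The word ``practical'' in the original conjecture is
informal; Remark~\ref{rem:cost} says what we can prove about cost.

\section{Computing at the boundary in $\XTT$}

We recall the algebraic definition of $\XTT$ from~\cite[Appendices A and
B]{sag19}, presenting its split fibration as an indexed category and using named
variables.

A \emph{cube} $\Psi$ is a finite set of dimension variables, or the inconsistent
cube $\bot$. A \emph{dimension} $r$ is a variable or one of the constants $0,1$;
the letters $\delta,\e$ range over constants. A map $\Phi\to\Psi$ substitutes
dimensions over $\Phi$ for the variables of $\Psi$, and $\bot$ is strictly
initial. We write $(\Psi,i)$ for extension by a variable and $(\Psi,r=s)$ for an
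equalizer. A \emph{vertex} of $\Psi$ is a map $v:\varnothing\to\Psi$, and its
action is written $(-)[v]$. The cube $\bot$ has no vertices, and the vertices of
$(\Psi,i)$ are the pairs $(v,\delta)$.

An \emph{algebra} $\C$ assigns to each cube a category with
families~\cite{dybjer} $\C_\Psi$, with sets $\Ty_k(\Gamma)$ of types of level
$k\in\mathbb N$ and sets $\El(\Gamma,A)$ of elements. Maps of cubes act
functorially and preserve all structure strictly. Every sort of $\C_\bot$ is a
singleton. The operations below are all stable under substitution of terms and
of dimensions.

\begin{requirement}[Levels and connectives]
There are functorial lifts $\lift_k^l:\Ty_k(\Gamma)\to\Ty_l(\Gamma)$ for
$k\le l$, with $\El(\Gamma,\lift A)=\El(\Gamma,A)$ and
$\Gamma.\lift A=\Gamma.A$. For $j<k$ there is a type $\U_j$ of level $k$ with
$\El(\Gamma,\U_j)=\Ty_j(\Gamma)$. Each level has types $\Pi(A,B)$ and
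$\Sigma(A,B)$ with $\beta$ and $\eta$ rules, and a type $\bool$ with a dependent
eliminator $\ifb_C$ and its $\beta$ rules. Here and below, type formers commute
with lifts, and term formers are unchanged when their type annotations are
lifted.
\end{requirement}

We write $A\simeq B$ when $A$ and $B$ have a common lift. Such types have the
same elements and the same context extension.

\paragraph*{Equality types and boundary separation}
A \emph{line} $L$ in a context $\Gamma$ over $\Psi$ is a type over $(\Psi,i)$ in
the weakening of $\Gamma$. We write $L(r)$ for its instance at $r$, and call it
\emph{degenerate} if it is the weakening of a type over $\Psi$.

\begin{requirement}[Equality types]
For a line $L$ and elements $N_\delta:L(\delta)$ there is a type
$\Eq_L(N_0,N_1)$ of the same level. It has abstractions
$\lambda i.M:\Eq_L(M(0),M(1))$ and applications $P(r):L(r)$, subject to $\beta$,
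$\eta$ and $P(\delta)=N_\delta$.
\end{requirement}

\begin{requirement}[Boundary separation]
For any dimension $r$, two types or two elements over $\Psi$ are equal if they
are equal over both $(\Psi,r=0)$ and $(\Psi,r=1)$.
\end{requirement}

\begin{lemma}\label{lem:vert}
Two types, or two elements, that agree at every vertex are equal. A line is
determined by its endpoints, and is degenerate if they are equal. Any two
elements of an equality type are equal.
\end{lemma}
\begin{proof}
For the first claim, apply separation to each variable in turn. For the second,
apply it to $i$. For the third, apply it to $P(i)$ and $P'(i)$ and use $\eta$.
\end{proof}

\subsection{Kan operations}

\begin{requirement}[Coercion]
For a line $L$ and $M:L(r)$ there is an element $\coe_L^{r\to r'}M:L(r')$. It
equals $M$ if $r=r'$, and also if $L$ is degenerate (regularity). Moreover,
\begin{align}
(\coe^{r\to r'}_{\Pi(D,K)}M)(N)
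 &=\coe^{r\to r'}_{i.K[\widetilde N(i)]}\,M(\widetilde N(r)),
 &\widetilde N(s)&\triangleq\coe_D^{r'\to s}N,\label{eq:pi}\\
\coe^{r\to r'}_{\Sigma(D,K)}M
 &=\langle\widetilde M(r'),\ \coe^{r\to r'}_{i.K[\widetilde M(i)]}\,\snd\,M\rangle,
 &\widetilde M(s)&\triangleq\coe_D^{r\to s}\fst\,M.\label{eq:sg}
\end{align}
\end{requirement}

\begin{requirement}[Composition]
Let $M:A$, and for each $\e$ let $N_\e:A$ be an element over $(\Psi,j,s=\e)$ with
$N_\e(r)=M$. There is an element $\hcom_A^{r\to r'}M\,[s;N_0,N_1]:A$, which
equals $M$ if $r=r'$ and equals $N_\e(r')$ if $s=\e$.
\end{requirement}

The other equations for Kan operations in~\cite{sag19}, including the rule for
coercion in equality types, follow from boundary separation. Composition makes
the equality type symmetric and transitive~\cite[\S2.1.2]{sag19}. The
requirements so far define $\XTT_\varnothing$.

\subsection{Type-case and inversion}

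The theory $\XTT$ is $\XTT_\varnothing$ with one further requirement.

\begin{requirement}[Type-case]
Fix $k$. Let $\Theta_\bool$ and $\Theta_\U$ be empty, and put
\[
\Theta_\Pi=\Theta_\Sigma=(x:\U_k,\ y:x\to\U_k),\qquad
\Theta_\Eq=(x_0,x_1:\U_k,\ z:\Eq_{\U_k}(x_0,x_1),\ y_0:x_0,\ y_1:x_1).
\]
Given $X:\U_k$ and a type $C$ in $\Gamma$, and branches $M_h:C$ in
$\Gamma.\Theta_h$, there is an element $\tcase_k(X;\vec M):C$, invariant under
lifting $C$. When $X$ is $\Pi(A,B)$, $\Sigma(A,B)$, $\Eq_L(N_0,N_1)$, $\bool$ or
$\U_j$, it equals, respectively,
\[
M_\Pi[A,\lambda B],\quad M_\Sigma[A,\lambda B],\quad
M_\Eq[L(0),L(1),\lambda i.L,N_0,N_1],\quad M_\bool,\quad M_\U.
\]
\end{requirement}

We will need type-case only through the following consequence.

\begin{definition}[Inversion]\label{def:inv}
An algebra has \emph{$\Pi$-inversion} if it has the following operation. The
input consists of pairs $(A_\delta,B_\delta)$, a line $L$ with
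$L(\delta)=\Pi(A_\delta,B_\delta)$, and an element of $L(0)$. The output is a
line $D$ and a family $K$ over $D$, of the same level as $L$, with
$D(\delta)=A_\delta$ and $K(\delta)=B_\delta$. We define
\emph{$\Sigma$-inversion} in the same way. For $S\subseteq\{\Pi,\Sigma\}$, the
theory $\XTT_S$ is $\XTT_\varnothing$ with inversion for the connectives in $S$.
\end{definition}

By boundary separation, $L=\Pi(D,K)$, and $(D,K)$ is the only pair with these
endpoints. In particular it does not depend on the given element, and it
commutes with substitutions and lifts. The same holds for $\Sigma$.

\begin{lemma}[cf.\ {\cite[\S2.2]{sag19}}]\label{lem:caseinv}
Type-case implies both inversions.
\end{lemma}
\begin{proof}
Apply type-case to $L$ with motive $(x:\U_k)\times(x\to\U_k)$. Return
$\langle x,y\rangle$ in the branch of the connective in question, and
$\langle\bool,\lambda\_.\bool\rangle$ in all others. The two components of the
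result give $D$ and $K$.
\end{proof}

\paragraph*{Judgmental equality and typing}
As in~\cite{sag19}, each of these theories is generalized
algebraic~\cite{cartmell} and has an initial algebra. \emph{Judgmental equality}
is equality in that algebra. Its types and elements are given to an algorithm as
\emph{expressions}, that is, as finite composites of operations.

A \emph{raw term} is built from variables by the type and term formers above.
Each former is annotated with all of its arguments, including levels, types and
endpoints; context entries carry their levels; and types of level $k$ are terms
of type $\U_k$. The \emph{typing relation} is generated by the variable rule,
one rule for each former, conversion along $\simeq$, and the rule that
everything holds over $\bot$. A derivation assigns to its subject an element of
the initial algebra, and equational premises are read as equations between these
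elements.

\subsection{Normal forms}

From now until Section~\ref{sec:sets}, $\C$ is the initial algebra of either
$\XTT$ or $\XTTI$. In the second case, all mention of type-case is to be ignored.
In both cases $\C$ has both inversions.

By Lemma~\ref{lem:vert}, we only need normal forms over the empty cube. A
\emph{telescope} $\Delta$ is a context of $\C_\varnothing$ presented as a list of
types, each taken up to $\simeq$. A \emph{thinning} $w:\Delta'\to\Delta$ exhibits
$\Delta$ as a subsequence of $\Delta'$. Thinnings are generated from the empty
one by passing from $w$ to $\Delta'.A\to\Delta$ or to
$\Delta'.A[w]\to\Delta.A$. Telescopes and thinnings form a category $\W$ with a
functor to $\C_\varnothing$.

Normal forms are finite \emph{trees}, with variables represented by de Bruijn
indices. There are three disjoint kinds: normal types $t,u$, normal terms $n$,
and neutral terms $e$. Figure~\ref{fig:nf} lists their constructors and defines
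inductively what they \emph{denote} in a telescope $\Delta$. In the judgments
$n\den M:A$ and $e\den M:A$, the type is taken up to $\simeq$. A pair $(t_0,t_1)$
of normal types is \emph{stuck} if $t_0\ne t_1$ and they are not both headed by
$\T{pi}$, both by $\T{sg}$, or both by $\T{eq}$.

\begin{figure}[t]
\small
\[
\renewcommand{\arraystretch}{1.2}
\begin{array}{ll}
\text{conclusion}&\text{premises}\\\hline
\T{bool}\den_k\bool\qquad \T u_j\den_k\U_j & j<k\text{ for the second}\\
\T{el}_j(e)\den_k\lift_j^kX & j\le k,\ \ e\den X:\U_j\\
\T{pi}(t,u)\den_k\Pi(A,B)\qquad\T{sg}(t,u)\den_k\Sigma(A,B) & (\dagger)\\
\T{eq}(t_0,t_1,n_0,n_1)\den_k\Eq_L(N_0,N_1)
  & t_\delta\den_kL(\delta),\ \ n_\delta\den N_\delta:L(\delta)\\\hline
\T{true}\den\true:\bool\qquad\T{false}\den\false:\bool&\\
\T{up}(t,e)\den M:A & t\den_kA,\ \ t\text{ headed by $\T{bool}$ or $\T{el}$},\ \ e\den M:A\\
\T{lam}(t,u,n)\den\lambda M:\Pi(A,B) & (\dagger),\ \ n\den M:B\text{ in }\Delta.A\\
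\T{pair}(t,u,n,n')\den\langle M,N\rangle:\Sigma(A,B)
  & (\dagger),\ \ n\den M:A,\ \ n'\den N:B[M]\\
\T{prf}(t)\den P:A & t\den_kA,\ \ t\text{ headed by }\T{eq},\ \ P\in\El(\Delta,A)\\
\T{ty}_k(t)\den X:\U_k & t\den_kX\\\hline
x\den x:A & x:A\text{ is a variable of }\Delta\\
\T{app}(t,u,e,n)\den M(N):B[N] & (\dagger),\ \ e\den M:\Pi(A,B),\ \ n\den N:A\\
\T{fst}(t,u,e)\den\fst\,M:A & (\dagger),\ \ e\den M:\Sigma(A,B)\\
\T{snd}(t,u,e)\den\snd\,M:B[\fst\,M] & (\dagger),\ \ e\den M:\Sigma(A,B)\\
\T{if}(u,e,n_0,n_1)\den\ifb_C(M;N_0,N_1):C[M]
  & u\den_kC\text{ in }\Delta.\bool,\ \ e\den M:\bool,\\
  & n_0\den N_0:C[\true],\ \ n_1\den N_1:C[\false]\\
\T{case}_k(t,u,\vec n)\den\tcase_k(X;\vec M):C
  & t\den_lC,\ \ u\den_kX,\ \ u\text{ headed by }\T{el},\\
  & n_h\den M_h:C\text{ in }\Delta.\Theta_h\\
\T{coe}^{\e}(t_0,t_1,n)\den\coe_L^{\e\to1-\e}M:L(1-\e)
  & t_\delta\den_kL(\delta),\ \ n\den M:L(\e),\ \ (t_0,t_1)\text{ stuck}
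\end{array}
\]
\caption{Normal types, normal terms and neutral terms. The premise $(\dagger)$
says that $t\den_kA$ in $\Delta$ and $u\den_kB$ in $\Delta.A$. Throughout, $L$ is
a line of level $k$.}
\label{fig:nf}
\end{figure}

No dimension variable, composition, or application $P(r)$ occurs in a tree, and a
line is recorded only through its endpoints. A stuck coercion does record its
direction, because no rule of $\XTT$ identifies backward coercion along a line
with forward coercion along its inverse.

\begin{lemma}\label{lem:den}
\leavevmode
\begin{enumerate}
\item Denotation is stable under thinning. If $t\den_kA$ and $k\le l$, then
$t\den_l\lift A$.
\item If $t\den_kA$ and $t\den_kA'$, then $A=A'$. If a normal or neutral term
denotes both $M:A$ and $M':A'$, then $A\simeq A'$ and $M=M'$.
\end{enumerate}
\end{lemma}
\begin{proof}
Part (1) is an induction on derivations. Thinnings act injectively on trees, so
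they preserve stuckness, and type formers commute with lifts.

Part (2) is an induction on the tree, whose head determines the last rule of both
derivations. Use (1) to bring their type premises to a common level; this does
not change the denoted terms. Apply the induction hypothesis to the subtrees from
left to right. This shows that the two derivations apply the same operation to
the same arguments, except that the line $L$ in $\T{eq}$ and $\T{coe}$ and the
element $P$ in $\T{prf}$ have no subtree of their own. The two lines have equal
endpoints and the two elements belong to the same equality type, so
Lemma~\ref{lem:vert} applies.
\end{proof}

\section{Algebraic model theory and normalization}

\begin{theorem}[Normalization]\label{thm:norm}
In the initial algebra of $\XTT$ or of $\XTTI$, every type $A$ in a telescope is
denoted by exactly one normal type $\nf(A)$, and every element $M:A$ by exactly
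one normal term $\nf(M)$. Over an arbitrary cube, for elements $M,N$ of the same
type and for types $A,B$ in the same context,
\[
M=N\iff\forall v.\ \nf(M[v])=\nf(N[v]),\qquad
A\simeq B\iff\forall v.\ \nf(A[v])=\nf(B[v]).
\]
If $A$ and $B$ have the same level, then $A\simeq B$ implies $A=B$.
\end{theorem}

\begin{theorem}[Decidability]\label{thm:dec}
In $\XTT$ and in $\XTTI$, judgmental equality and the typing relation are
decidable.
\end{theorem}

Our metatheory is ZFC with Grothendieck universes
$\V_0\in\V_1\in\dots\in\V_\omega$, where $\mathbb N\in\V_0$. We work in the
extensional type theory of presheaves on $\W$. The $\V_k$ lift to a cumulative
hierarchy there~\cite{hs97}, whose inclusions strictly preserve products and
sums.

The syntax supplies presheaves of types, elements, type families, lines, and
substitutions into a fixed context. Its operations and equations are stable
under substitution, so they are available internally. Trees also form a
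presheaf. By Lemma~\ref{lem:den}, the trees denoting a given type or element
form subpresheaves $\Nf_k(A)$, $\Nf(M:A)$ and $\Ne(M:A)$. We use two features of
$\W$.
\begin{itemize}
\item \emph{Equality of trees is internally decidable}, because thinnings act
injectively. This would fail if we allowed renamings that identify variables.
\item \emph{Variables can be bound.} Suppose a tree $T(x)$ is defined for all
$N:\El(A)$ and $x:\Ne(N:A)$. At stage $\Delta$, let $x.T(x)$ be the value of $T$
at stage $\Delta.A$ on the last variable. This is natural in $\Delta$, since a
thinning $w$ extends to $\Delta'.A[w]\to\Delta.A$.
\end{itemize}

\subsection{Codes and their realizers}

By induction on $k$, we define a family of \emph{codes} $\Code_k(A):\V_{k+1}$ for
$A:\Ty_k$, together with a family of \emph{realizers} $\sem c:\El(A)\to\V_k$ for
each code $c$. The definition is in Figure~\ref{fig:codes}. As in~\cite{sag19},
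it is a small inductive-recursive definition, so it reduces to an indexed
inductive definition~\cite{small}, and these exist in presheaf
toposes~\cite{mp00}. Codes store their syntactic arguments, such as $A$, $B$ and
$L$, and functions on realizers also receive the element being realized. We leave
these arguments implicit.

\begin{figure}[t]
\small
\[
\renewcommand{\arraystretch}{1.3}
\begin{array}{lll}
\text{code }c&\text{arguments}&\sem cM\\\hline
\K{bool}:\Code_k(\bool)&&(M=\true)+(M=\false)+\Ne(M:\bool)\\
\K u_j:\Code_k(\U_j)&j<k&\Code_j(M)\\
\K{ne}(j,e'):\Code_k(\lift_j^kX)&j\le k,\ e':\Ne(X:\U_j)&\Ne(M:X)\\
\K{pi}(a,b):\Code_k(\Pi(A,B))&(\ddagger)&\prod_{N}\prod_{m:\sem aN}\sem{b\,m}(M(N))\\
\K{sg}(a,b):\Code_k(\Sigma(A,B))&(\ddagger)&\sum_{m:\sem a(\fst M)}\sem{b\,m}(\snd\,M)\\
\K{eq}(c_0,c_1,m_0,m_1)&c_\delta:\Code_k(L(\delta)),&\{*\}\\
\qquad:\Code_k(\Eq_L(N_0,N_1))&m_\delta:\sem{c_\delta}N_\delta&
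\end{array}
\]
\[
(\ddagger)\qquad a:\Code_k(A),\qquad
b:\textstyle\prod_{N:\El(A)}\sem aN\to\Code_k(B[N])
\]
\hrule
\[
\renewcommand{\arraystretch}{1.3}
\begin{array}{llll}
c&\quo c&\reflect_ce&\reify_c\\\hline
\K{bool}&\T{bool}&e&\T{true},\ \T{false},\ \T{up}(\T{bool},e)\text{ on the summands}\\
\K u_j&\T u_j&\K{ne}(j,e)&c'\mapsto\T{ty}_j(\quo{c'})\\
\K{ne}(j,e')&\T{el}_j(e')&e&e\mapsto\T{up}(\quo c,e)\\
\K{pi}(a,b)&\T{pi}(t,u)&\lambda m.\,\reflect_{b\,m}\T{app}(t,u,e,\reify_am)
  &f\mapsto\T{lam}(t,u,x.\reify_{b\,\hat x}f(\hat x))\\
\K{sg}(a,b)&\T{sg}(t,u)&(\hat e,\ \reflect_{b\,\hat e}\T{snd}(t,u,e))
  &(m,m')\mapsto\T{pair}(t,u,\reify_am,\reify_{b\,m}m')\\
\K{eq}(\dots)&\T{eq}(\quo{c_0},\quo{c_1},n_0,n_1)&*&*\mapsto\T{prf}(\quo c)
\end{array}
\]
\[
\hat x=\reflect_ax,\qquad t=\quo a,\qquad u=x.\quo{b\,\hat x},\qquad
\hat e=\reflect_a\T{fst}(t,u,e),\qquad n_\delta=\reify_{c_\delta}m_\delta
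\]
\caption{Codes and realizers (above); quotation, reflection and reification
(below).}
\label{fig:codes}
\end{figure}

The lower half of the figure defines, by recursion on the level and then on the
code $c:\Code_k(A)$, the three operations
\[
\quo c:\Nf_k(A),\qquad
\reflect_c:\Ne(M:A)\to\sem cM,\qquad
\reify_c:\sem cM\to\Nf(M:A).
\]
Each tree built there has the required denotation by the corresponding rule of
Figure~\ref{fig:nf}; for $\T{lam}$ and $\T{pair}$ we also use $\eta$. Note that
the head of $\quo c$ determines the head of $c$.

\begin{lemma}\label{lem:lift}
For $k\le l$ there are functorial maps $\lift:\Code_k(A)\to\Code_l(\lift A)$ such
that $\sem{\lift c}=\sem c$, $\quo{\lift c}=\quo c$,
$\reflect_{\lift c}=\reflect_c$ and $\reify_{\lift c}=\reify_c$.
\end{lemma}
\begin{proof}
Define $\lift$ and prove $\sem{\lift c}=\sem c$ by simultaneous induction on $c$.
The constructors $\K{bool}$, $\K u_j$ and $\K{ne}(j,e)$ are kept. For the other
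three, lift the stored types and the subcodes; the result is well typed by the
induction hypothesis. The equation holds because lifting a type changes neither
its elements nor the application and projection operations. The remaining claims
follow by induction, as no clause of Figure~\ref{fig:codes} puts the ambient
level $k$ into a tree.
\end{proof}

\begin{construction}[Coercion of realizers]\label{con:co}
Let $L$ be a line of level $k$, let $c_\delta:\Code_k(L(\delta))$ be any two
codes for its endpoints, and let $m:\sem{c_\e}M$. We define
\[
\co^{\e\to\e'}(c_0,c_1;m):\sem{c_{\e'}}(\coe_L^{\e\to\e'}M).
\]
If $\e=\e'$, it is $m$. Otherwise we use recursion on $c_0$, treating both
directions at once. Observe that $L(0)$ is inhabited, by $\coe_L^{\e\to0}M$, so
inversion applies in the first two cases.
\begin{enumerate}
\item Suppose $c_\delta=\K{pi}(a_\delta,b_\delta)$ for both $\delta$. Inversion
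gives $L=\Pi(D,K)$. For $m':\sem{a_{\e'}}N$, put
$m_\delta=\co^{\e'\to\delta}(a_0,a_1;m')$, taken along $D$. It realizes
$\widetilde N(\delta)$, so $b_\delta\,m_\delta$ is a code for the endpoint at
$\delta$ of the line $i.K[\widetilde N(i)]$. Coercing along this line, return
\[
\lambda m'.\ \co^{\e\to\e'}(b_0\,m_0,\ b_1\,m_1;\ m(m_\e)).
\]
This has the required type by~\eqref{eq:pi}, since $m_{\e'}=m'$.
\item Suppose $c_\delta=\K{sg}(a_\delta,b_\delta)$ for both $\delta$, and
$m=(m',m'')$. Inversion gives $L=\Sigma(D,K)$. Put
$m_\delta=\co^{\e\to\delta}(a_0,a_1;m')$, which realizes $\widetilde M(\delta)$.
Coercing along $i.K[\widetilde M(i)]$, return
\[
\bigl(m_{\e'},\ \co^{\e\to\e'}(b_0\,m_0,\ b_1\,m_1;\ m'')\bigr).
\]
This has the required type by~\eqref{eq:sg}.
\item If both codes are headed by $\K{eq}$, return $*$.
\item If none of the above applies and $\quo{c_0}=\quo{c_1}$, return $m$. To see
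that this is well typed, note that $L(0)=L(1)$ by Lemma~\ref{lem:den}. Hence $L$
is degenerate and $\coe_L^{\e\to\e'}M=M$. The two codes are both $\K{bool}$, both
$\K u_j$, or both $\K{ne}(j,e)$ with the same $j$ and $e$; in the last case the
stored types agree by Lemma~\ref{lem:den}. So $c_0=c_1$.
\item Otherwise $(\quo{c_0},\quo{c_1})$ is stuck. Return
$\reflect_{c_{\e'}}\T{coe}^\e(\quo{c_0},\quo{c_1},\reify_{c_\e}m)$.
\end{enumerate}
The recursive calls are on the subcodes $a_0$ and $b_0\,m_0$ of $c_0$. The choice
between (4) and (5) uses the internal decidability of equality of trees.
\end{construction}

\begin{lemma}\label{lem:co}
The formulas in cases (1) and (2) also hold when $\e=\e'$. The operation $\co$ is
unchanged by lifting the line and its codes. If $L$ is degenerate and $c_0=c_1$,
then $\co^{\e\to\e'}(c_0,c_1;m)=m$.
\end{lemma}
\begin{proof}
When $\e=\e'$, the two formulas reduce to $\eta$-expansions of $m$. Invariance
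under lifting follows by induction from Lemma~\ref{lem:lift}.

For the last claim we use induction on $c_0$. In cases (1) and (2), $D$ and $K$
have equal endpoints and so are degenerate. By the induction hypothesis
$m_0=m_1=m'$. The codes $b_0\,m_0$ and $b_1\,m_1$ therefore coincide, and a second
use of the induction hypothesis leaves an $\eta$-expansion of $m$. Cases (3) and
(4) are immediate, and case (5) cannot occur.
\end{proof}

\subsection{The vertexwise logical families construction}

We now build an algebra $\G$ over $\C$. Its objects over $\Psi$ are those of
$\C_\Psi$, equipped with the following data \emph{for each vertex $v$ of $\Psi$},
with no condition relating different vertices.
\begin{itemize}
\item A context $\Gamma$ carries a $\V_\omega$-valued family $\Gamma^\bullet_v$
on the presheaf of substitutions into $\Gamma[v]$. An \emph{environment} at $v$
is a pair $\rho=(\gamma,\gamma^\bullet)$ with
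$\gamma^\bullet:\Gamma^\bullet_v\gamma$.
\item A substitution $\sigma$ carries a map $\sigma^\bullet_v$ of environments
lying over $\sigma[v]$.
\item A type $A$ of level $k$ carries
$A^\bullet_v:\prod_\rho\Code_k(A[v][\gamma])$.
\item An element $M:A$ carries
$M^\bullet_v:\prod_\rho\sem{A^\bullet_v\rho}(M[v][\gamma])$.
\end{itemize}
The last three are global elements in presheaves on $\W$. Substitution acts by
precomposition with $\sigma^\bullet_v$. A map of cubes $\psi:\Phi\to\Psi$ acts by
taking the data at $v$ to be the original data at $\psi\circ v$. Lifts act by
Lemma~\ref{lem:lift}. The empty context has the singleton family, and
\[
(\Gamma.A)^\bullet_v(\gamma,N)=
\textstyle\sum_{\gamma^\bullet}\sem{A^\bullet_v(\gamma,\gamma^\bullet)}N,
\]
so we may write environments for $\Gamma.A$ as $(\rho,m)$. Every operation of
$\G$ acts on syntactic parts as in $\C$, and we specify only the realizers. We
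omit $v$ when it does not change.

Let $J$ be a glued type or element in $\Gamma.\Theta$, and let $\rho$ be an
environment for $\Gamma$. The \emph{readback} $\rb(J,\rho)$ is the following tree
with binders for $\Theta$. Bind the variables $x$ of $\Theta$ in order, each time
extending the environment by $\reflect_cx$, where $c$ is the code of the type of
$x$ in the current environment. Then apply $\quo-$ or $\reify$ to the realizer of
$J$. This tree denotes the instance of $J$ at $v$ and $\gamma$.

\begin{construction}[Connectives]\label{con:conn}
Put $\U_j^\bullet\rho=\K u_j$ and $\bool^\bullet\rho=\K{bool}$, and
\begin{align*}
\Pi(A,B)^\bullet\rho&=\K{pi}(A^\bullet\rho,\ \lambda m.\,B^\bullet(\rho,m)),&
(\lambda M)^\bullet\rho&=\lambda m.\,M^\bullet(\rho,m),\\
\Sigma(A,B)^\bullet\rho&=\K{sg}(A^\bullet\rho,\ \lambda m.\,B^\bullet(\rho,m)),&
\langle M,N\rangle^\bullet\rho&=(M^\bullet\rho,N^\bullet\rho).
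\end{align*}
Application and projections are realized by application and projections. The
constants $\true$ and $\false$ are realized by the first two summands of
$\sem{\K{bool}}$. The realizer of $\ifb_C(M;N_0,N_1)$ is $N_0^\bullet\rho$ or
$N_1^\bullet\rho$ when $M^\bullet\rho$ lies in the first or second summand. When
$M^\bullet\rho$ is a neutral $e$, it is
\[
\reflect_{C^\bullet(\rho,e)}\,\T{if}\bigl(\rb(C,\rho),\ e,\ \rb(N_0,\rho),\ \rb(N_1,\rho)\bigr).
\]
\end{construction}

\begin{construction}[Equality types and Kan operations]\label{con:kan}
A glued line has realizers at both vertices $(v,\delta)$ above $v$, and the
weakened context has the same environments at $(v,\delta)$ as at $v$. Put
\begin{align*}
\Eq_L(N_0,N_1)^\bullet_v\rho
 &=\K{eq}\bigl(L^\bullet_{(v,0)}\rho,\ L^\bullet_{(v,1)}\rho,\
   (N_0)^\bullet_v\rho,\ (N_1)^\bullet_v\rho\bigr),\\
(\lambda i.M)^\bullet_v\rho&=*,\\
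(P(r))^\bullet_v\rho&=(N_{r[v]})^\bullet_v\rho
 \qquad\text{for }P:\Eq_L(N_0,N_1),\\
(\coe_L^{r\to r'}M)^\bullet_v\rho
 &=\co^{r[v]\to r'[v]}\bigl(L^\bullet_{(v,0)}\rho,\ L^\bullet_{(v,1)}\rho;\ M^\bullet_v\rho\bigr),\\
(\hcom_A^{r\to r'}M\,[s;N_0,N_1])^\bullet_v\rho
 &=(N_{s[v]})^\bullet_{(v,r'[v])}\rho.
\end{align*}
The third and fifth clauses are well typed by the boundary equations of $\C$,
since every dimension is a constant at a vertex.
\end{construction}

\begin{construction}[Inversion and type-case]\label{con:case}
For the outputs of inversion, put $D^\bullet_{(v,\delta)}=(A_\delta)^\bullet_v$
and $K^\bullet_{(v,\delta)}=(B_\delta)^\bullet_v$. The realizer of
$\tcase_k(X;\vec M)$ is defined by cases on the code $X^\bullet\rho$:
\begin{align*}
\K{pi}(a,b)&\mapsto M_\Pi^\bullet(\rho,a,b),&
\K{bool}&\mapsto M_\bool^\bullet\rho,\\
\K{sg}(a,b)&\mapsto M_\Sigma^\bullet(\rho,a,b),&
\K u_j&\mapsto M_\U^\bullet\rho,\\
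\K{eq}(c_0,c_1,m_0,m_1)&\mapsto M_\Eq^\bullet(\rho,c_0,c_1,*,m_0,m_1),\\
\K{ne}(j,e)&\mapsto
\reflect_{C^\bullet\rho}\,\T{case}_k\bigl(\rb(C,\rho),\T{el}_j(e),(\rb(M_h,\rho))_h\bigr).
\end{align*}
The syntactic parts of the extended environments are the data stored in the code,
namely $A,\lambda B$ or $L(0),L(1),\lambda i.L,N_0,N_1$. The component $b$ is a
realizer for $\lambda B:A\to\U_k$ because $\sem{\K u_k}=\Code_k$. The computation
rules of $\C$ then show that each result realizes the right element.
\end{construction}

\begin{theorem}\label{thm:glue}
$\G$ is an algebra for the same theory as $\C$, and the projection $\G\to\C$ is a
homomorphism.
\end{theorem}
\begin{proof}
The syntactic part of each required equation holds in $\C$. It remains to compare
realizers at a vertex $v$ and an environment $\rho$.

\emph{Structure.} The laws of a category with families are those of composition
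and dependent sums. Each clause uses $\rho$ only to evaluate its arguments, so it
is stable under term substitution. Each clause uses $v$ only to evaluate
dimensions and to select the realizers of its arguments at or above $v$, so it is
stable under dimension substitution. Over $\bot$ there are no vertices, so all
sorts are singletons.

\emph{Levels.} We have $\El(\Gamma,\U_j)=\Ty_j(\Gamma)$ because
$\sem{\K u_j}=\Code_j$. The equations $\El(\Gamma,\lift A)=\El(\Gamma,A)$ and
$\Gamma.\lift A=\Gamma.A$ follow from $\sem{\lift c}=\sem c$. Type formers commute
with lifts by the definition of $\lift$ on codes. Term formers are invariant by
Lemmas~\ref{lem:lift} and~\ref{lem:co}.

\emph{Connectives.} The $\beta$ and $\eta$ rules for $\Pi$ and $\Sigma$ are those
of the internal language. The computation rules for $\ifb$ and $\tcase$, and the
boundary equations for inversion, hold by definition.

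\emph{Boundary separation.} The vertex $v$ factors through $(\Psi,r=r[v])$. Two
objects that agree on both faces therefore have the same realizer at $v$.

\emph{Equality types.} The equation $P(\delta)=N_\delta$ holds by definition. Both
sides of the $\beta$ rule have realizer $M^\bullet_{(v,r[v])}\rho$, and both sides
of the $\eta$ rule have realizer $*$.

\emph{Composition.} The equation for $s=\e$ holds by definition. If $r=r'$, the
realizer is that of $N_{s[v]}(r)$, which is $M^\bullet_v\rho$ by the premise of
the rule.

\emph{Coercion.} The equation for $r=r'$ holds by definition. A degenerate glued
line has the same code at $(v,0)$ and $(v,1)$, so regularity is
Lemma~\ref{lem:co}. In~\eqref{eq:pi}, the two codes of the line $\Pi(D,K)$ are
headed by $\K{pi}$, and by uniqueness inversion returns the instances of $D$ and
$K$ themselves. Take $m'=N^\bullet_v\rho$ in case (1) of
Construction~\ref{con:co}. Then $m_\delta$ is the realizer of $\widetilde N(i)$ at
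$(v,\delta)$, so the formula in that case is exactly the realizer of the
right-hand side. By Lemma~\ref{lem:co}, this also covers $r[v]=r'[v]$.
Equation~\eqref{eq:sg} follows in the same way from case (2), where $m_\delta$ is
the realizer of $\widetilde M(i)$ at $(v,\delta)$.
\end{proof}

\subsection{Normalization theorem}

By initiality, the projection $\G\to\C$ has a homomorphic section. Thus every
context, type and element $J$ of $\C$ has realizers $J^\bullet$ that obey the
clauses above.

For a telescope $\Delta$, we define an environment $\iota_\Delta$ for $\Delta$ at
stage $\Delta$, lying over the identity. It is trivial for the empty telescope,
and $\iota_{\Delta.A}=(\iota,\reflect_{A^\bullet\iota}x)$, where $\iota$ is the
restriction of $\iota_\Delta$ to $\Delta.A$ and $x$ is the last variable. Put
\[
\ev(J)=J^\bullet\iota_\Delta,\qquad
\nf(A)=\quo{\ev(A)},\qquad
\nf(M)=\reify_{\ev(A)}\ev(M)\quad\text{for }M:A.
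\]
By construction, $\nf(A)$ denotes $A$ and $\nf(M)$ denotes $M$. Since the section
preserves lifts and substitutions, we have the following facts.
\begin{enumerate}
\item[(a)] $\ev(\lift A)=\lift\ev(A)$. So by Lemma~\ref{lem:lift}, each of
$\iota_{\Delta.A}$, $\nf(A)$ and $\nf(M)$ depends on $A$ only up to $\simeq$.
\item[(b)] The evaluation in $\Delta.A$ of the weakening of $J$ is the restriction
of $\ev(J)$.
\item[(c)] For $J$ in $\Delta.A$ and $N:A$, we have
$\ev(J[N])=J^\bullet(\iota_\Delta,\ev(N))$.
\item[(d)] For a line $L$, we have $L^\bullet_\delta\iota_\Delta=\ev(L(\delta))$.
\item[(e)] For $J$ in $\Delta.\Theta$, we have $\rb(J,\iota_\Delta)=\nf(J)$. In
particular, the annotations $t,u$ that Figure~\ref{fig:codes} computes for
$\ev(\Pi(A,B))$ and $\ev(\Sigma(A,B))$ are $\nf(A),\nf(B)$.
\end{enumerate}

\begin{lemma}\label{lem:stable}
If $t\den_kA$, then $\nf(A)=t$. If $n\den M:A$, then $\nf(M)=n$. If $e\den M:A$,
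then $\ev(M)=\reflect_{\ev(A)}e$.
\end{lemma}
\begin{proof}
We use simultaneous induction on derivations. By (a), replacing a type by a
$\simeq$-equivalent one is harmless.

\emph{Types.} The cases $\T{bool}$ and $\T u_j$ are immediate. For $\T{el}_j(e)$,
the induction hypothesis gives $\ev(X)=\reflect_{\K u_j}e=\K{ne}(j,e)$, whose lift
quotes to $\T{el}_j(e)$. For $\T{pi}$ and $\T{sg}$ use (e), and for $\T{eq}$
use~(d).

\emph{Normal terms.} The constants and $\T{ty}_k$ are immediate. For
$\T{up}(t,e)$, we have $\quo{\ev(A)}=t$, so $\ev(A)$ is headed by $\K{bool}$ or
$\K{ne}$. Reifying $\ev(M)=\reflect e$ then gives $\T{up}(t,e)$. For $\T{prf}(t)$,
the code $\ev(A)$ is headed by $\K{eq}$, and its only realizer reifies to
$\T{prf}(t)$. Finally, (e) and (c) give
\[
\nf(\lambda M)=\T{lam}(\nf A,\nf B,\nf M),\qquad
\nf\langle M,N\rangle=\T{pair}(\nf A,\nf B,\nf M,\nf N).
\]

\emph{Neutral terms.} For variables, use the definition of $\iota$, fact (b), and
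the naturality of $\reflect$. For application, write
$\ev(\Pi(A,B))=\K{pi}(a,b)$. The induction hypothesis, (c) and (e) give
\[
\ev(M(N))=(\reflect_{\K{pi}(a,b)}e)(\ev N)
=\reflect_{b(\ev N)}\T{app}(t,u,e,\reify_a\ev N)
=\reflect_{\ev(B[N])}\T{app}(t,u,e,n).
\]
For the projections, take the two components of $\reflect_{\K{sg}(a,b)}e$ and use
(c). For $\T{if}$, the realizer $\ev(M)$ is the neutral $e$. For $\T{case}$, the
code $\ev(X)$ quotes to $u$ and so is headed by $\K{ne}$. In both cases the neutral
clause of the eliminator applies, and by (e) its readbacks are the given subtrees.
For $\T{coe}^\e(t_0,t_1,n)$, the two codes of $L$ quote to $t_0$ and $t_1$ by (d).
This pair is stuck, so case (5) of Construction~\ref{con:co} applies and returns
the reflection of $\T{coe}^\e(t_0,t_1,\nf M)=\T{coe}^\e(t_0,t_1,n)$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:norm}]
We have constructed normal forms, and they are unique by Lemma~\ref{lem:stable}.
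Equal elements have equal normal forms because $\nf$ is a function on the initial
algebra. The same holds for $\simeq$-equivalent types by (a). Conversely, suppose
the normal forms of two elements, or of two types of the same level, agree at
every vertex. Then they are equal at every vertex by Lemma~\ref{lem:den}, and
hence equal by Lemma~\ref{lem:vert}. For types of different levels, first lift
them to a common level.
\end{proof}

\subsection{Decidability theorem}

The definitions above become an algorithm once their syntactic arguments are
erased. The algorithm never constructs the lines supplied by inversion; they are
needed only to justify it.

\begin{lemma}\label{lem:alg}
Given expressions for a context over $\Psi$, a type $A$ and an element $M:A$, and
given a vertex $v$, one can compute $\nf(A[v])$ and $\nf(M[v])$.
\end{lemma}
\begin{proof}
Take the clauses of Figure~\ref{fig:codes}, of the structure of $\G$, and of
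Constructions~\ref{con:co} and~\ref{con:conn}--\ref{con:case}. Erase all types,
elements, lines and substitutions of $\C$ that occur as indices or stored data.
Read the result as a program in an untyped call-by-value language. Here a thinning
is represented by its action on de Bruijn indices, and an internal function by a
procedure that takes a thinning as an extra argument.

We define when a value \emph{tracks} a code or a realizer at stage $\Delta$, by
induction on the level and the code.
\begin{itemize}
\item Trees, levels and $*$ track themselves. A tuple or tagged value tracks a
tuple, summand or code of the same shape if its fields track the unerased fields.
\item Let $f$ be a realizer of a function, or the second component of a $\K{pi}$ or
$\K{sg}$ code. A procedure $d$ tracks $f$ if, for every thinning
$w:\Delta'\to\Delta$, every argument $(N,m)$ at stage $\Delta'$ and every $d'$
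tracking $m$, the call $d(w,d')$ returns a value tracking $f_w(N,m)$.
\end{itemize}
Environments are tracked componentwise. Restriction along a thinning is computed by
renaming trees and precomposing procedures with that thinning. Lifting of codes is
computed by the identity.

Every clause branches only on tags, on dimension constants, and on equality of
trees. It builds the unerased part of its result from unerased data alone. Hence
the inductions that define $\quo-$, $\reflect$, $\reify$ and $\co$ also show that
their erased programs, applied to trackers, terminate and return trackers.

Call a glued type, element or substitution $J$ \emph{computed} by a procedure if,
given $v$ and a tracker of $\rho$, the procedure returns a tracker of
$J^\bullet_v\rho$. For the same reason as above, the erased clause of each
operation of $\G$ turns procedures computing its arguments into one computing its
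result. Recursion on expressions thus gives procedures for $A$, $M$ and the entries
of the context. Use the last of these to build a tracker of $\iota$ at the vertex
$v$, evaluate $A$ and $M$ there, and then quote and reify.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:dec}]
A cube has finitely many vertices, so Theorem~\ref{thm:norm} and
Lemma~\ref{lem:alg} decide both equality and $\simeq$.

For typing, accept at once over $\bot$. Over any other cube, we show by induction
on a raw term that it has at most one type up to $\simeq$ and at most one value,
and that we can either compute expressions for these or reject the term. A variable
has its declared type. For a former, process the arguments in order of dependency.
The cube, context and type required of each argument are explicit expressions in
the earlier ones, because all annotations are present. Infer the type of the
argument, and compare it with the required type using $\simeq$. Then decide the
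equational premises, if any, and return the type in the conclusion of the rule.
These tests are necessary and sufficient, since conversion is the only other
applicable rule. Contexts are checked entry by entry. To check a term against a
given type, make one last comparison using $\simeq$.
\end{proof}

\begin{remark}[Cost]\label{rem:cost}
An equation over a cube with $n$ variables is decided by $2^n$ independent runs of
normalization by evaluation, and no proof search takes place. Some such cost is
inherent in boundary separation. In the context $q:\Eq_\bool(\true,\false)$,
consider the boolean terms built from $\true$, $\false$, $q(i_1),\dots,q(i_n)$ and
$\ifb$. A propositional formula translates into such a term of linear size. By
Theorem~\ref{thm:norm}, this term equals $\true$ exactly when the formula is a
tautology. Equality is therefore coNP-hard already for this fragment, which
contains no function types or coercions.
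\end{remark}

\section{Set-theoretic models and undecidability}\label{sec:sets}

\begin{theorem}[Undecidability]\label{thm:undec}
If $S\subsetneq\{\Pi,\Sigma\}$, then judgmental equality and the typing relation of
$\XTT_S$ are undecidable, already over the empty cube.
\end{theorem}

We first describe the models used in the proof. They also show how little inversion
demands of a universe.

\subsection{Open and closed universes}

\begin{construction}[Set models, cf.\ {\cite[\S3]{sag19}}]\label{con:set}
For each set $A$ and family of sets $B$ indexed by $A$, choose sets $\Pi(A,B)$ and
$\Sigma(A,B)$ together with bijections to the product and the sum of the family.
Require them to lie in each $\V_k$ that contains $A$ and $B$.

Over every consistent cube, take contexts to be sets in $\V_\omega$, types of level
$k$ to be $\V_k$-valued families, and elements to be sections. Lifts are inclusions.
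Maps between consistent cubes act as identities, so all lines are degenerate.
Interpret $\U_k$ by $\V_k$, $\bool$ by $2=\{0,1\}$ with $\true=1$, and $\Pi$ and
$\Sigma$ by the chosen sets and bijections. Pointwise, put
$\Eq_L(N_0,N_1)=\{N_0\}\cap\{N_1\}$, $\lambda i.M=M$ and $P(r)=P$. Let $\coe$ and
$\hcom$ return their argument $M$.

This is an algebra for $\XTT_\varnothing$. Boundary separation holds because at least
one of the two faces of a consistent cube is consistent. Equations~\eqref{eq:pi}
and~\eqref{eq:sg} hold by $\eta$. For composition, if $s=\e$ then
$N_\e(r')=N_\e(r)=M$.
\end{construction}

The \emph{standard} choice takes $\Pi(A,B)$ to be the set of dependent functions,
viewed as graphs, and $\Sigma(A,B)=\{(A,B,a,b)\mid a\in A,\ b\in B(a)\}$.

\begin{proposition}\label{prop:groth}
The standard choice gives a model of $\XTTI$ in which $\U_k$ is the Grothendieck
universe $\V_k$. In this model $\Pi$ and $\Sigma$ are neither injective nor disjoint.
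\end{proposition}
\begin{proof}
Since lines are degenerate, inversion asks that an inhabited $\Pi(A,B)$ or
$\Sigma(A,B)$ determine $A$ and $B$. An element of $\Sigma(A,B)$ records both. An
element $f$ of $\Pi(A,B)$ determines $A$ as its domain. Moreover
$B(a)=\{g(a)\mid g\in\Pi(A,B)\}$, because we can change the value of $f$ at $a$. On the
other hand, if $A$ is any nonempty set and $B$ is constantly empty, then
$\Pi(A,B)=\Sigma(A,B)=\varnothing$.
\end{proof}

For type-case one uses the \emph{closed} model of~\cite[\S3]{sag19}. It replaces $\V_k$
by the set of formal type codes generated inductively by $\bool$, $\U_j$ for $j<k$,
$\Pi$, $\Sigma$ and $\Eq$, each decoded as the corresponding set. This is a model of
$\XTT$, and hence of $\XTTI$ by Lemma~\ref{lem:caseinv}. With it we recover the
canonicity theorem of~\cite{sag19} as the case of empty $\Delta$ below.

\begin{corollary}[Canonicity under axioms]\label{cor:can}
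In $\XTT$ or $\XTTI$, let $\Delta$ be a telescope of equality types whose
interpretation in the closed model is inhabited. Then every $M:\bool$ in $\Delta$
equals exactly one of $\true$ and $\false$.
\end{corollary}
\begin{proof}
We show by induction that every neutral term with a denotation in $\Delta$ is a
variable. By Theorem~\ref{thm:norm}, the type of a variable of $\Delta$ is not
$\simeq$-equivalent to a function, pair, boolean or universe type. This excludes
$\T{app}$, $\T{fst}$, $\T{snd}$, $\T{if}$ and $\T{case}$, each of which contains a
smaller neutral of such a type in $\Delta$. In $\T{coe}^\e(t_0,t_1,n)$, neither
$t_\delta$ is headed by $\T{el}$, for the same reason. Stuckness then means that the
endpoints of the line have different head constructors or are different universes. But
the closed model gives them the same code at any point of $\Delta$, a contradiction.

It follows that no neutral has type $\bool$, so $\nf(M)$ is $\T{true}$ or $\T{false}$.
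\end{proof}

\subsection{Undecidability theorem}

We encode a word problem in a context, as one does for extensional type theory
(compare~\cite{ccd17}). With no equality reflection, it is the rule for coercion that
detects whether a proof exists. To refute equations we identify isomorphic sets, an idea
found in the cardinal model of Bauer and Winterhalter~\cite{winterhalter}.

\begin{proof}[Proof of Theorem~\ref{thm:undec}]
By the theorem of Markov and Post~\cite{post}, there is a finitely presented monoid
$H=\langle g_1,\dots,g_p\mid \ell_1=\ell_1',\dots,\ell_m=\ell_m'\rangle$ whose word
problem is undecidable. Let $\Delta$ be the context
\[
X:\U_0,\quad o:X,\quad g_1,\dots,g_p:X\to X,\quad
\bigl(h_j:(x:X)\to\Eq_X(\ell_j\cdot x,\ \ell'_j\cdot x)\bigr)_{j\le m},\quad
F:X\to\U_0,
\]
where a word acts on $X$ by composing its letters. Given words $w,w'$, put
$A=F(w\cdot o)$ and $A'=F(w'\cdot o)$.

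If $w=w'$ in $H$, then $A$ and $A'$ are the endpoints of a line $D$. Indeed, a rewrite
of $w_1\ell_jw_2$ to $w_1\ell'_jw_2$ is witnessed by
$\lambda i.\,w_1\cdot(h_j(w_2\cdot o)(i))$. Symmetry and transitivity then give
$P:\Eq_X(w\cdot o,w'\cdot o)$, and we take $D=F(P(i))$.

If $w\ne w'$ in $H$, we can interpret $\Delta$ in any set model as follows. Let $X$ be
$H$, let $o$ be the unit, and let each $g_j$ act by left multiplication. The hypotheses
$h_j$ then hold. Let $F$ send $w$ to $\{0\}$ and every other element to $\{1\}$, so that
$A=\{0\}$ and $A'=\{1\}$.

\emph{Case $\Pi\notin S$.} Extend $\Delta$ by
$q:\Eq_{\U_0}(A\to\bool,\ A'\to\bool)$ and consider the equation
\begin{equation}\label{eq:testpi}
\coe^{0\to1}_{i.q(i)}(\lambda x.\true)=\lambda x.\true\ :\ A'\to\bool.
\end{equation}
If $w=w'$ in $H$, then $q(i)=(D\to\bool)$ by boundary separation.
So~\eqref{eq:testpi} follows from~\eqref{eq:pi}, regularity at $\bool$, and $\eta$.

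If $w\neq w'$ in $H$, alter the standard choice at two arguments. For
$\delta\in\{0,1\}$, let $\{\delta\}\to2$ be the set $2$, with a function $f$ represented
by $f(\delta)+\delta\bmod2$. The choice of $\Sigma$ is unchanged, so this is a model of
$\XTT_S$. Both endpoints of $q$ are now the set $2$, so $q$ has an interpretation.
Coercion is the identity, and hence the left side of~\eqref{eq:testpi} is $1$ while the
right side is $0$.

\emph{Case $\Sigma\notin S$.} Extend $\Delta$ by $y:A$ and
$q:\Eq_{\U_0}(A\times\bool,\ A'\times\bool)$, and consider
\begin{equation}\label{eq:testsg}
\snd\bigl(\coe^{0\to1}_{i.q(i)}\langle y,\true\rangle\bigr)=\true\ :\ \bool.
\end{equation}
If $w=w'$ in $H$, then $q(i)=D\times\bool$, and~\eqref{eq:testsg} follows
from~\eqref{eq:sg} and regularity. Otherwise keep the standard $\Pi$, and let
$\{\delta\}\times2$ be the set $2$, with $(\delta,b)$ represented by $b+\delta\bmod2$.
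This is a model of $\XTT_S$, and we interpret $y$ by $0$. The pair
$\langle y,\true\rangle$ is represented by $1$. In $A'\times\bool$, the same element
represents a pair with second component $0$. So~\eqref{eq:testsg} fails.

In both cases we have computed from $w,w'$ an equation $M=N$ that holds in the initial
algebra if and only if $w=w'$ in $H$. The same reduction applies to typing. If $w=w'$ in
$H$, then $\lambda i.M$ has type $\Eq(M,N)$. If not, this type is empty at a point of the
model above, so no term has it.
\end{proof}

\begin{remark}
The proof uses only derivability in $\XTT_\varnothing$ and validity in one altered model,
which does not depend on $w$ and $w'$. Any extension of $\XTT_\varnothing$ that is sound
for either altered model is therefore undecidable too. So a decidable extension must
restrict which sets may serve as products and as sums. By Proposition~\ref{prop:groth}, it
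need not restrict which sets belong to the universe.
\end{remark}

\end{document}
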